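\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Essential normality of principal submodules]
{An elementary approach to essential normality of principal submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and K.~Wang proved that the submodule of the Bergman space on
$\B$ generated by a polynomial $p$ is $q$-essentially normal for every
$q>n$. We give a short proof which needs one integration by parts and
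the eigenvalues of a triangular matrix. It rests on the observation that
$ph$ has the same modulus as $\bar ph$, whose degree in $\bar z$ is at
most $\deg p$ for every analytic polynomial $h$. The proof gives explicit
Schatten norm bounds, and a bound for the defect operator with the best
constant, $n+\deg p$. It also covers vector-valued generators, the
standard weighted Bergman spaces and the Hardy space.
\end{abstract}

\maketitle

\section{Introduction}

Arveson \cite{Ar1,Ar2} asked whether the closure of a homogeneous
polynomial ideal in the Drury--Arveson space on the unit ball
$\B\subset\mathbb{C}^n$ is $q$-essentially normal for $q>n$. This means
that the coordinate multipliers, restricted to the closure, have their
commutators and cross-commutators with adjoints in the Schatten class
$\Lc^q$. Guo and K.~Wang \cite{GW} answered the question for principal
homogeneous ideals. Douglas and K.~Wang \cite{DW} then showed that in the
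Bergman space the generator need not be homogeneous. The purpose of this
note is to give an elementary proof of their theorem.

\begin{thm*}
For every polynomial $p\in\mathbb{C}[z_1,\dots,z_n]$, the submodule
$\M=[p]$ of $L^2_a(\B)$ is $q$-essentially normal for all $q>n$.
\end{thm*}

As in \cite{DW}, the generator may also have vector-valued coefficients.

Several proofs are known. The original one expands a commutator in an
infinite series and estimates the terms by a covering argument. Fang and
Xia \cite{FX} improved the technique and reached the Hardy space.
Douglas, Guo and Y.~Wang \cite{DGW} found a different proof, valid on
strongly pseudoconvex domains. Its version for polynomials on the ball,
given by Y.~Wang \cite{W}, is the shortest earlier proof that we know.
It first bounds $|p(z)f(w)|$ by an integral of $|pf|$ over a hyperbolic
ball about $w$, starting from a local lemma of \cite{DW}. It then
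estimates integral operators by Schur's test and the Forelli--Rudin
inequalities. Recently Arveson's conjecture has been proved in general,
by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}, and
the latter authors have also treated arbitrary non-homogeneous polynomial
submodules \cite{DFT2}. The result of \cite{DFT2} contains the theorem
above, but its proof is long and passes through limits of rescaled ideals
in a Hilbert scheme.

The proof given here uses no pointwise estimates, coverings, integral
kernels or information about the zeros of $p$. Let $m=\deg p$. We have
to approximate $\bar z_jpf$ by an element of $\M$, and we take
$p\,\partial_jh$, where $h$ is obtained from $f$ by dividing its
homogeneous part of degree $k$ by $k+m+n$. The error involves the norms
of $p\,\partial_jh$, which do not change when $p$ is replaced by
$\bar p$. After this replacement the polynomial passes through the
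derivative: $\bar p\,\partial_jh=\partial_j(\bar ph)$. All that we then
need to know about $u=\bar ph$ is that its degree in $\bar z$ is at most
$m$, and for such $u$ the required inequality can be read off from the
diagonal of a triangular matrix.

Some of the ingredients have earlier sources. Factoring through the
inverse square root of the number operator is the strategy of
\cite{GW,DW}. The map $f\mapsto\partial_jh$ is the adjoint of
multiplication by $z_j$ on the Bergman space with weight $(1-|z|^2)^m$;
weighted adjoints appear in \cite{DW}, and are used to build the
approximation in \cite[Section 3]{W}. The passage from $p$ to $\bar p$
was suggested by the Fock space isometry of Newman and Shapiro \cite{NS}.
The operator $\Box$ of Section 3 is classical. For $n=1$ its
eigenfunctions are the Zernike polynomials \cite{Wu}, and in general it
is, up to normalization and conjugation, the Kohn Laplacian of the sphere
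in $\mathbb{C}^{n+1}$ \cite{Fo} acting on functions of the first $n$
variables. What we believe to be new is their combination in
Proposition~\ref{prop:main}. No result of the papers just cited is used
in the proof.

Section 2 derives the theorem from an inequality for polynomials in $z$
and $\bar z$, and Section 3 proves that inequality. Section 4, which is
not needed for the theorem, treats other spaces, the sharpness of the
constant and the quotient module.

\section{Main Result}

Throughout, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to
$L^2=L^2(\B,dv)$, where $dv$ is normalized volume measure, and
$L^2_a(\B)$ is the subspace of analytic functions. The submodule $\M=[p]$
is the closure of $p\,\mathbb{C}[z_1,\dots,z_n]$, and $S_j$ is
multiplication by $z_j$ on $\M$. We write $\|\cdot\|_q$ for the norm of
$\Lc^q$.

Let $\partial_j=\partial/\partial z_j$ and
$\bar\partial_j=\partial/\partial\bar z_j$. On polynomials in $z$ and
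$\bar z$ define
\[
 R=\sum_{j=1}^n z_j\partial_j,\qquad
 \bar R=\sum_{j=1}^n\bar z_j\bar\partial_j,\qquad D=R-\bar R .
\]
These operators multiply $z^\alpha\bar z^\beta$ by $|\alpha|$, $|\beta|$
and $|\alpha|-|\beta|$, respectively. Since $dv$ is invariant under
$z\mapsto e^{i\theta}z$, monomials with different values of
$|\alpha|-|\beta|$ are orthogonal. Hence $D$ is symmetric.

On analytic polynomials both $R$ and $D$ agree with the number operator
$N$ of $L^2_a(\B)$, given by $Nz^\alpha=|\alpha|z^\alpha$. The positive
operator $(N+n)^{-1}$ has eigenvalues $1/(k+n)$, $k\ge0$, with
multiplicities $\binom{k+n-1}{n-1}$. It therefore belongs to $\Lc^q$ for
$q>n$.

We begin with an identity which relates $\bar ph$ to $ph$.

\begin{prop}\label{prop:identity}
For analytic polynomials $p$ and $h$,
\[
 \ip{D(\bar ph)}{\bar ph}+\ip{N(ph)}{ph}=2\re\ip{pRh}{ph}.
\]
\end{prop}

\begin{proof}
We have $D(\bar ph)=\bar p\,Rh-\overline{Rp}\,h$ and
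$N(ph)=p\,Rh+(Rp)h$. So the left side equals
\[
 2\ip{pRh}{ph}
 +\int_{\B}\bigl(\bar p\,Rp-p\,\overline{Rp}\bigr)|h|^2\,dv .
\]
The left side is real and the last integral is purely imaginary. Take
real parts.
\end{proof}

The degree of $p$ enters through the next inequality, which is proved in
Section 3.

\begin{prop}\label{prop:ineq}
If $u$ is a polynomial in $z$ and $\bar z$ of degree at most $m$ in
$\bar z$, then
\[
 \sum_{j=1}^n\|\partial_ju\|^2-\|Ru\|^2\le(m+n)\ip{(D+m)u}{u}.
\]
\end{prop}

Together the two propositions give the approximation we need.

\begin{prop}\label{prop:main}
Let $p$ and $f$ be analytic polynomials with $\deg p\le m$. Put $F=pf$
and $h=(N+m+n)^{-1}f$. Then
\begin{equation}\label{eq:main}
 \sum_{j=1}^n\|\bar z_jF-p\,\partial_jh\|^2
 +\int_{\B}|F|^2(1-|z|^2)\,dv
 \le(m+n)\ip{(N+n)^{-1}F}{F}.
\end{equation}
\end{prop}

\begin{proof}
Write $c=m+n$, $G=ph$ and $u=\bar ph$. The function $h$ is an analytic
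polynomial and $f-Rh=ch$. Expanding the squares, we find at each point
\begin{align*}
 \sum_j|\bar z_jf-\partial_jh|^2+(1-|z|^2)|f|^2
 &=|f|^2-2\re(\bar f\,Rh)+\sum_j|\partial_jh|^2\\
 &=c^2|h|^2+\sum_j|\partial_jh|^2-|Rh|^2 .
\end{align*}
Multiply by $|p|^2$ and integrate. Since
$\partial_ju=\bar p\,\partial_jh$ and $Ru=\bar p\,Rh$, the left side of
\eqref{eq:main} equals
\[
 c^2\|G\|^2+\sum_j\|\partial_ju\|^2-\|Ru\|^2 .
\]
By Proposition~\ref{prop:ineq} and the equality $\|u\|=\|G\|$, this is at
most $c$ times
\[
 (c+m)\|G\|^2+\ip{Du}{u}.
\]
Now $pRh=F-cG$, so Proposition~\ref{prop:identity} gives
\[
 \ip{Du}{u}=2\re\ip{F}{G}-2c\|G\|^2-\ip{NG}{G}.
\]
As $c-m=n$, we conclude that
\begin{align*}
 (c+m)\|G\|^2+\ip{Du}{u}
 &=2\re\ip{F}{G}-\ip{(N+n)G}{G}\\
 &\le\ip{(N+n)^{-1}F}{F},
\end{align*}
where the last step is $\|(N+n)^{-1/2}F-(N+n)^{1/2}G\|^2\ge0$.
\end{proof}

We can now prove the theorem, with an explicit bound.

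\begin{thm}\label{thm:main}
Let $p$ be an analytic polynomial of degree at most $m$, and let
$\M=[p]\subseteq L^2_a(\B)$. For $q>n$ and $1\le i,j\le n$, the
commutator $[S_j^*,S_i]$ belongs to $\Lc^q$, and
\[
 \bigl\|[S_j^*,S_i]\bigr\|_q\le(m+n)\bigl\|(N+n)^{-1}\bigr\|_q .
\]
\end{thm}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2$ onto $\M$, and define
$H_j:\M\to L^2$ by $H_jF=(I-P)(\bar z_jF)$. Since
$S_j^*F=P(\bar z_jF)$, for $F,G\in\M$ we have
\[
 \ip{[S_j^*,S_i]F}{G}
 =\ip{\bar z_jF}{\bar z_iG}-\ip{P(\bar z_jF)}{P(\bar z_iG)}
 =\ip{H_jF}{H_iG}.
\]
Thus $[S_j^*,S_i]=H_i^*H_j$.

The number $\|H_jF\|$ is the distance from $\bar z_jF$ to $\M$, and the
function $p\,\partial_jh$ in \eqref{eq:main} lies in $\M$. Therefore
\begin{equation}\label{eq:hankel}
 \sum_{j=1}^n\|H_jF\|^2+\int_{\B}|F|^2(1-|z|^2)\,dv
 \le(m+n)\|(N+n)^{-1/2}F\|^2
\end{equation}
for $F\in p\,\mathbb{C}[z_1,\dots,z_n]$, and by continuity for all
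$F\in\M$. It follows that
$H_j=\sqrt{m+n}\;C_j(N+n)^{-1/2}|_{\M}$ for some contraction $C_j$. So
$H_j\in\Lc^{2q}$ and $\|H_j\|_{2q}^2\le(m+n)\|(N+n)^{-1}\|_q$.
H\"older's inequality for Schatten classes, applied to $H_i^*H_j$,
finishes the proof.
\end{proof}

\begin{rem}
Let $\mathbf{p}=(p_1,\dots,p_r)$ with $\deg p_k\le m$ for all $k$. The
polynomial $h$ in Proposition~\ref{prop:main} depends on $f$ and $m$, but
not on $p$. We may therefore add the inequalities \eqref{eq:main} for
$p_1,\dots,p_r$, and obtain \eqref{eq:main} for $F=\mathbf{p}f$ with the
approximations $\mathbf{p}\,\partial_jh\in[\mathbf{p}]$. The proof of
Theorem~\ref{thm:main}, read in $L^2\otimes\mathbb{C}^r$, then shows that
$[\mathbf{p}]\subseteq L^2_a(\B)\otimes\mathbb{C}^r$ is $q$-essentially
normal for $q>n$. The bound is multiplied by $r^{1/q}$.
\end{rem}

\section{Proof of Proposition \ref{prop:ineq}}

We first identify the operator that represents the left side of the
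inequality. Set
\[
 \Delta=\sum_{j=1}^n\partial_j\bar\partial_j,\qquad
 \Box=R(\bar R+n)-\Delta .
\]

\begin{lem}\label{lem:parts}
For polynomials $u,w$ in $z$ and $\bar z$,
\[
 \sum_{j=1}^n\ip{\partial_ju}{\partial_jw}-\ip{Ru}{Rw}=\ip{\Box u}{w}.
\]
In particular, $\Box$ is symmetric.
\end{lem}

\begin{proof}
Put $X_j=(\partial_ju-\bar z_jRu)\,\bar w$. By the divergence theorem,
$\int_{\B}\sum_j\bar\partial_jX_j\,dv$ is a constant multiple of the
integral over $\partial\B$ of
\begin{equation}\label{eq:flux}
 \sum_jz_jX_j=(1-|z|^2)(Ru)\,\bar w ,
\end{equation}
and so it is zero. On the other hand, the product rule gives
\[
 \sum_j\bar\partial_jX_j
 =(\Delta u-nRu-\bar RRu)\,\bar w
  +\sum_j\partial_ju\,\overline{\partial_jw}-Ru\,\overline{Rw},
\]
and the first term on the right is $-(\Box u)\bar w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
By Lemma~\ref{lem:parts} we must show that $\ip{Au}{u}\ge0$, where $A$ is
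the symmetric operator
\[
 A=(m+n)(D+m)-\Box=(m-\bar R)(R+m+n)+\Delta .
\]
Choose $k$ so that $u$ lies in the finite-dimensional space $V$ whose
basis consists of the monomials $z^\alpha\bar z^\beta$ with
$|\alpha|\le k$ and $|\beta|\le m$. We have
\[
 A(z^\alpha\bar z^\beta)
 =(m-|\beta|)(|\alpha|+m+n)\,z^\alpha\bar z^\beta
  +\Delta(z^\alpha\bar z^\beta),
\]
and $\Delta$ lowers the degrees in both $z$ and $\bar z$. Hence $A$ maps
$V$ into itself, and when the basis is ordered by total degree its matrix
is triangular with non-negative diagonal entries. Thus $A|_V$ is
self-adjoint and its eigenvalues are non-negative, so
$\ip{Au}{u}\ge0$.
\end{proof}

This completes the proof of the main theorem.

\section{Further discussion}

\subsection{Weighted Bergman spaces and the Hardy space}

Let $t>-1$ be real and $\rho=1-|z|^2$, and replace $dv$ by the
probability measure proportional to $\rho^t\,dv$. The only step that
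changes is Lemma~\ref{lem:parts}, where we now use $\rho^tX_j$ in place
of $X_j$. By \eqref{eq:flux},
\[
 \sum_j\bar\partial_j(\rho^tX_j)
 =\rho^t\Bigl(\sum_j\bar\partial_jX_j-t\,(Ru)\,\bar w\Bigr),
\]
and the boundary term on the sphere $|z|=r$ is $O((1-r^2)^{t+1})$, which
tends to $0$ as $r\to1$. So the lemma holds with
$\Box=R(\bar R+n+t)-\Delta$. The remaining arguments apply with $m+n$ and
$N+n$ replaced by $m+n+t$ and $N+n+t$. Hence on the weighted Bergman
space $L^2_{a,t}(\B)$ we have
\begin{equation}\label{eq:weighted}
 \bigl\|[S_j^*,S_i]\bigr\|_q\le(m+n+t)\bigl\|(N+n+t)^{-1}\bigr\|_q<\infty,
 \qquad q>n .
\end{equation}

Suppose that $n\ge2$. As $t\downarrow-1$, the measures converge weakly to
normalized surface measure on $\partial\B$. For fixed $p$ and $f$, the
weighted form of \eqref{eq:main} involves only polynomials of bounded
degree, whose coefficients are continuous at $t=-1$, so it passes to the
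limit. The proof of Theorem~\ref{thm:main}, read in $L^2(\partial\B)$,
gives \eqref{eq:weighted} with $t=-1$ on the Hardy space. This recovers
the Hardy space theorem of Fang and Xia \cite{FX}.

The argument relies on a norm given by a positive measure, and we do not
obtain the Drury--Arveson space for $n\ge2$. That case is proved in
\cite{DFT2}.

\subsection{The defect operator}

Return to $L^2_a(\B)$. Since
$\|\bar z_jF\|^2=\|S_j^*F\|^2+\|H_jF\|^2$, the left side of
\eqref{eq:hankel} is $\|F\|^2-\sum_j\|S_j^*F\|^2$. So \eqref{eq:hankel}
is the operator inequality
\begin{equation}\label{eq:defect}
 I_{\M}-\sum_{j=1}^nS_jS_j^*\le(m+n)\,P(N+n)^{-1}|_{\M}.
\end{equation}
The constant $m+n$ cannot be lowered for any $m$ and $n$. Indeed, let
$p\neq0$ be homogeneous of degree $m$. Then $p$ is orthogonal to every
$z_jpf$, so $S_j^*p=0$, and both sides of \eqref{eq:defect} send $p$ to
$p$.

\subsection{Quotient modules}

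Let $M_j$ be multiplication by $z_j$ on $L^2_a(\B)$, let $Q$ be the
projection of $L^2$ onto $\mathscr{Q}=L^2_a(\B)\ominus\M$, and let
$Q_j=QM_j|_{\mathscr{Q}}$. The operator
$B_j=PM_j|_{\mathscr{Q}}:\mathscr{Q}\to\M$ has adjoint $QH_j$, so it
belongs to $\Lc^{2q}$ for $q>n$. Writing $M_j$ as a block matrix with
respect to $\M\oplus\mathscr{Q}$ gives the standard identity
(cf.\ \cite{Ar2})
\[
 [Q_j^*,Q_i]=Q[M_j^*,M_i]|_{\mathscr{Q}}-B_j^*B_i .
\]
The first term is in $\Lc^q$ by Theorem~\ref{thm:main} with $p=1$, and
the second by H\"older's inequality. Thus the quotient module is also
$q$-essentially normal for $q>n$. For the quotient the range improves to
$q>\dim Z(p)$, where $Z(p)$ is the zero variety of $p$ \cite{DFT2}. The
present argument does not give that refinement.

\end{document}
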